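\documentclass{article}
\usepackage{amsthm,amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\Sm}{\mathfrak{S}_m}
\newcommand{\db}{\bar\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Bogomolov--Guan manifolds and their bimeromorphic models\\
are not hypercomplex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a compact hypercomplex manifold of complex dimension $2n$
with $H^1(\calo)=0$ carries a closed $(2n-1,1)$-form of positive square,
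and that the existence of such a form is a bimeromorphic invariant.
It follows that the simply connected non-K\"ahler holomorphically
symplectic manifolds of Guan and Bogomolov admit no hypercomplex
structure. The same is true of their small deformations, and of all
generically finite meromorphic images of these.
\end{abstract}

\tableofcontents

\section{Introduction}

By the Calabi--Yau theorem, a compact K\"ahler manifold with a holomorphic
symplectic form has a hyperk\"ahler metric. Its complex structure is
therefore one member of a quaternionic triple. This conclusion makes sense
without any metric, and one can ask whether it survives when the K\"ahler
assumption is dropped.

Recall that {\bf a hypercomplex structure} on a manifold $M$ consists of
integrable complex structures $I,J,K$ with $IJ=-JI=K$. We say that a complex
manifold $(M,I)$ {\bf is hypercomplex} if $I$ can be completed to such a
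triple. Obata \cite{Ob} proved that there is exactly one torsion-free
connection for which $I$, $J$ and $K$ are parallel.

Many compact hypercomplex manifolds are not hyperk\"ahler. The standard
examples are quaternionic Hopf manifolds, the homogeneous spaces of Joyce
\cite{Jo}, nilmanifolds \cite{BDV}, and torus bundles obtained by twisting
\cite{Sw}. All Chern numbers of these examples vanish. In real dimension $4$
this is forced by Boyer's classification \cite{Boy}. In higher dimensions
we know of no compact hypercomplex manifold which has a non-zero Chern
number and admits no hyperk\"ahler metric.

There is a natural family of candidates. Guan \cite{Gu2,Gu3} constructed
compact, simply connected, non-K\"ahler holomorphically symplectic manifolds
in every complex dimension $2n\geq 4$, and Bogomolov \cite{Bog} obtained them
from Hilbert schemes of a Kodaira surface. They are called
{\bf Bogomolov--Guan manifolds}. They resemble generalized Kummer varieties:
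their Todd genus is $n+1$, and Kurnosov and Verbitsky \cite{KuV} showed that
they satisfy the local Torelli theorem and the Fujiki relation.

The purpose of this paper is to decide whether they are hypercomplex.

\begin{theorem}\label{main}
Let $M$ be a Bogomolov--Guan manifold, or a sufficiently small deformation
of one. Let $X$ be a compact complex manifold of the same dimension which
admits a dominant meromorphic map $M\dashrightarrow X$. Then $X$ is not
hypercomplex. In particular, neither $M$ nor any compact manifold
bimeromorphic to $M$ is hypercomplex.
\end{theorem}

Chern classes and the triviality of the canonical bundle give no
obstruction here, since a holomorphic symplectic form reduces the structure
group to $Sp(n)$. Verbitsky's study of hypercomplex structures on a given
complex manifold \cite{V1} requires a K\"ahler metric. Our obstruction is
the sign of
\begin{equation}\label{square}
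h(\eta):=\int_X\eta\wedge\bar\eta
\end{equation}
on closed forms of type $(2n-1,1)$. On a K\"ahler Calabi--Yau manifold this
expression gives the Weil--Petersson metric, up to a constant
\cite{Ti}. On a non-K\"ahler manifold it need not be positive.

We first show that a compact hypercomplex manifold with $H^1(\calo)=0$ has
Obata holonomy in $SL(n,\hh)$. The same conclusion was known for HKT
manifolds with trivial canonical bundle \cite{V2} and for nilmanifolds
\cite{BDV}; a trivial canonical bundle alone does not imply it \cite{AT}.
Differentiating the parallel volume form along the twistor sphere, we
obtain a closed form with $h>0$. We then show that blowing up can only add
directions on which $h$ is non-positive. This reduces the problem to a
computation on a nilmanifold.

The theorem rules out these candidates only. It does not settle whether a
non-hyperk\"ahler example with a non-zero Chern number exists. Nor does it
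treat arbitrary complex structures on the smooth manifold underlying $M$.

All manifolds below are connected, and ``closed'' means $d$-closed.

\section{Hypercomplex manifolds with $H^1(\calo)=0$}

\subsection{The Obata connection and the twistor space}

Let $(M,I,J,K)$ be a hypercomplex manifold of real dimension $4n$, and
$\nabla$ its Obata connection. Each $L=aI+bJ+cK$ with $a^2+b^2+c^2=1$ is an
integrable complex structure. These structures fit together into
{\bf the twistor space} $\Tw(M)=M\times\CP^1$, which is a complex manifold
\cite{Ka}. We denote the projections by
\[
\sigma:\Tw(M)\to M,\qquad \pi:\Tw(M)\to\CP^1.
\]
The map $\pi$ is holomorphic with fibres $(M,L)$, and the fibres of $\sigma$
are holomorphic sections of $\pi$.

The proof of the next statement uses the twistor transform of a line
bundle; compare \cite[Section 5]{KaV}.

\begin{proposition}\label{holonomy}
Suppose that $M$ is compact and that $H^1(\calo_{(M,I)})=0$. Then $(M,I)$
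has a nowhere vanishing $\nabla$-parallel form $\Theta$ of type $(2n,0)$.
\end{proposition}

\begin{proof}
Choose a metric which is Hermitian for $I,J,K$, and put
$\Theta_0=(\omega_J+\sqrt{-1}\,\omega_K)^n$. This form trivializes
$\Lambda^{2n,0}_IM$. It is fixed by the parallel antilinear involution
$\xi\mapsto J\bar\xi$, so $\nabla\Theta_0=\theta\otimes\Theta_0$ for a real
$1$-form $\theta$.

The unit quaternions act on forms by parallel automorphisms. Hence every
bundle $\Lambda^{2n,0}_LM$ has a trivialization with the same connection
form $\theta$. Since $\nabla$ is torsion-free and preserves $L$, its
$(0,1)$-part is the holomorphic structure of that bundle. Thus
$\db_L\theta_L^{0,1}=0$. As $\theta$ is real, $d\theta$ has type $(1,1)$
for every $L$, and so $\sigma^*d\theta$ has type $(1,1)$ on $\Tw(M)$.
Consequently the operator $\db+(\sigma^*\theta)^{0,1}$ makes the trivial
smooth line bundle on $\Tw(M)$ into a holomorphic line bundle $\call$.

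By semicontinuity, $H^1(\calo_{(M,L)})=0$ for all $L$ in a neighbourhood $U$
of $I$. For these $L$ the form $\theta^{0,1}_L$ is $\db_L$-exact, so $\call$
is trivial on $\pi^{-1}(L)$. The sheaf $\pi_*\call$ is coherent and
torsion-free. By Grauert's theorem it has rank one and commutes with base
change over $U$. Write $\pi_*\call=\calo(k)$ and consider the evaluation map
\[
\pi^*\calo(k)\longrightarrow\call .
\]
It is an isomorphism over $U$. Its zero divisor therefore projects to a
finite subset of $\CP^1$, and is a union of fibres. However, a local
generator of $\pi_*\call$ cannot vanish on a whole fibre, because it would
then be divisible by a local coordinate of $\CP^1$. Hence
$\call\cong\pi^*\calo(k)$. Restricting to a fibre of $\sigma$, we find $k=0$.

We have obtained a nowhere vanishing function $s$ on $\Tw(M)$ with
$\db s+(\sigma^*\theta)^{0,1}s=0$. It is holomorphic, hence constant, on
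each fibre of $\sigma$, so it is a function on $M$. The $(0,1)$-part of
$ds+s\theta$ vanishes for both $I$ and $-I$. Therefore $ds+s\theta=0$, and
$\Theta=s\Theta_0$ is parallel.
\end{proof}

\subsection{A closed form of positive square}

On a complex manifold of even dimension $d$, the form $\gamma\wedge\bar\gamma$
is non-negative for every $(d,0)$-form $\gamma$. We shall use this
repeatedly.

\begin{theorem}\label{positive}
Let $X$ be a compact complex manifold of dimension $2n$ with
$H^1(\calo_X)=0$. If $X$ is hypercomplex, then it has a closed
$(2n-1,1)$-form $\eta$ with $h(\eta)>0$.
\end{theorem}

\begin{proof}
Extend the action of $J$ on $1$-forms to a derivation $D_J$ of the exterior
algebra, and put $\eta=D_J\Theta$, with $\Theta$ as in
Proposition \ref{holonomy}. Since $J$ interchanges $\Lambda^{1,0}$ and
$\Lambda^{0,1}$, the form $\eta$ has type $(2n-1,1)$. It is parallel for a
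torsion-free connection, hence closed.

At a given point choose a basis $\xi_1,\dots,\xi_{2n}$ of $\Lambda^{1,0}$
with
\[
J\xi_{2k-1}=\bar\xi_{2k},\qquad J\xi_{2k}=-\bar\xi_{2k-1}.
\]
Put $v_k=\xi_{2k-1}\wedge\xi_{2k}$, so that
$\Theta=c\,v_1\wedge\dots\wedge v_n$ with $c\neq0$. Then
\[
w_k:=D_Jv_k=-\xi_{2k-1}\wedge\bar\xi_{2k-1}-\xi_{2k}\wedge\bar\xi_{2k},
\qquad w_k\wedge\bar w_k=2\,v_k\wedge\bar v_k,
\]
and $\eta=c\sum_k w_k\wedge\prod_{l\neq k}v_l$. The mixed terms in
$\eta\wedge\bar\eta$ vanish, because $w_k\wedge\bar v_k=0$. It follows that
$\eta\wedge\bar\eta=2n\,\Theta\wedge\bar\Theta$, which is a positive volume
form.
\end{proof}

\section{Closed $(2n-1,1)$-forms and meromorphic maps}

\subsection{Manifolds of non-positive type}

\begin{definition}
Let $N$ be a compact complex manifold of dimension $2n$, and $G$ a finite
group acting on it holomorphically. The pair $(N,G)$ is
{\bf of non-positive type} if
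\begin{description}
\item[(i)] $H^1(\calo_N)^G=0$;
\item[(ii)] $h(\eta)\leq0$ for every $G$-invariant closed form $\eta$ of
type $(2n-1,1)$.
\end{description}
When $G$ is trivial we say that $N$ is of non-positive type.
\end{definition}

By Theorem \ref{positive}, a manifold of non-positive type is not
hypercomplex.

The number $h(\eta)$ depends only on the de Rham class of $\eta$. It is also
determined by the Dolbeault class, with no need for the $\partial\db$-lemma.

\begin{lemma}\label{dolbeault}
If two closed $(2n-1,1)$-forms $\eta,\eta'$ have the same Dolbeault class,
then $h(\eta)=h(\eta')$.
\end{lemma}

\begin{proof}
Write $\eta-\eta'=\db\gamma$, with $\gamma$ of type $(2n-1,0)$. Let $\xi$ be
a closed $(2n-1,1)$-form. Then $\partial\gamma\wedge\bar\xi=0$ for reasons of
type, so $\int\db\gamma\wedge\bar\xi=\int d\gamma\wedge\bar\xi=0$. Apply this
to $\xi=\eta$ and $\xi=\eta'$.
\end{proof}

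\subsection{Blowing up and down}

Recall that Dolbeault and Bott--Chern cohomology can be computed with
currents. In particular, a closed current of pure type differs from a smooth
closed form of that type by a $\partial\db$-exact current.

\begin{lemma}\label{blowup}
Let $b:\tilde N\to N$ be the blow-up of a compact complex manifold of
dimension $2n$ along a submanifold $Z$ of codimension $c\geq2$. Let $\eta$ be
a closed $(2n-1,1)$-form on $\tilde N$, and $\eta_0$ a closed
$(2n-1,1)$-form on $N$ cohomologous to the current $b_*\eta$. Then
$h(\eta)\leq h(\eta_0)$.
\end{lemma}

\begin{proof}
Let $i:E\to\tilde N$ be the exceptional divisor, $p:E\to Z$ its projection,
and $\xi$ a closed $(1,1)$-form representing $c_1(\calo_E(1))$. A de Rham
class $u$ on $\tilde N$ is pulled back from $N$ if and only if $i^*u$ is
pulled back from $Z$. By the Leray--Hirsch theorem, this is equivalent to
\begin{equation}\label{pullback}
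p_*(\xi^k\wedge i^*u)=0,\qquad 0\leq k\leq c-2.
\end{equation}
The form $p_*(\xi^k\wedge i^*\eta)$ has type $(2n-c+k,\;k-c+2)$, and
$\dim Z=2n-c$. In the range \eqref{pullback} it can therefore be non-zero
only when $k=0$ and $c=2$. For $c\geq3$ we conclude that
$[\eta]=b^*[\eta_0]$, and $h(\eta)=h(\eta_0)$.

Suppose that $c=2$. Then $\gamma=p_*i^*\eta$ is a closed $(2n-2,0)$-form on
$Z$. Consider the class $w=i_*p^*[\gamma]$. We have $b_*w=0$ and
$i^*w=-[\xi\wedge p^*\gamma]$. Hence $[\eta]+w$ satisfies \eqref{pullback},
and
\[
[\eta]=b^*[\eta_0]-w .
\]
The two summands are orthogonal by the projection formula. Therefore
\[
h(\eta)=h(\eta_0)-\int_E\xi\wedge p^*(\gamma\wedge\bar\gamma)
=h(\eta_0)-\int_Z\gamma\wedge\bar\gamma\leq h(\eta_0).\qedhere
\]
\end{proof}

\begin{proposition}\label{image}
Let $(N,G)$ be of non-positive type, and let $f:N\dashrightarrow X$ be a
dominant $G$-invariant meromorphic map to a compact complex manifold of the
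same dimension. Then $X$ is of non-positive type.
\end{proposition}

\begin{proof}
By Hironaka's theorem there is a composition $b:\tilde N\to N$ of blow-ups
with smooth centres such that $a=f\circ b$ is holomorphic. For a smooth form
$\alpha$ on $X$, the current $b_*a^*\alpha$ is the $L^1$-form which equals
$f^*\alpha$ almost everywhere. In particular, it is $G$-invariant.

The map $a^*$ is injective on Dolbeault cohomology, because
$a_*a^*=\deg a$. The map $b_*$ is an isomorphism on $H^j(\calo)$. Thus
\begin{equation}\label{inject}
H^j(\calo_X)\hookrightarrow H^j(\calo_N)^G\quad\text{for all } j,
\end{equation}
which gives (i).

Let $\eta$ be a closed $(2n-1,1)$-form on $X$. Apply Lemma \ref{blowup} to
$a^*\eta$, one blow-up at a time. We obtain a closed $(2n-1,1)$-form $\eta_0$
on $N$, cohomologous to $b_*a^*\eta$, such that
\[
(\deg a)\,h(\eta)=h(a^*\eta)\leq h(\eta_0).
\]
The class of $\eta_0$ is $G$-invariant, so averaging $\eta_0$ over $G$ does
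not change $h(\eta_0)$. Hence $h(\eta_0)\leq0$, which gives (ii).
\end{proof}

\section{Bogomolov--Guan manifolds}

\subsection{A nilmanifold with an action of the symmetric group}

We recall the construction of \cite{Gu2,Gu3,Bog} in the form we need. Let
$S$ be a primary Kodaira surface. It is a principal bundle $\varpi:S\to B$
over an elliptic curve, whose structure group is an elliptic curve $F$. Its
$(1,0)$-forms have an invariant frame $dz,\varphi$, where $z$ is a flat
coordinate on $B$ and $d\varphi=dz\wedge d\bar z$.

Fix $m=n+1\geq3$ and put
\[
N_0=\Big\{(s_1,\dots,s_m)\in S^m\ :\ \sum_i\varpi(s_i)=0\Big\}\Big/F,
\]
with $F$ acting diagonally. This is a nilmanifold of complex dimension $2n$,
and a principal holomorphic torus bundle over a torus. The symmetric group
$\Sm$ acts on it. A Bogomolov--Guan manifold is a holomorphically symplectic
resolution of $N/\Sm$, where $S$ is suitably chosen and $N\to N_0$ is a
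certain finite unramified cover to which the action lifts. The particular
choice of $S$ and $N$ plays no role below.

The forms $dz_i$ and $\psi_i=\varphi_i-\frac1m\sum_j\varphi_j$ are defined
on $N$ and span $\Lambda^{1,0}N$. They satisfy
\begin{equation}\label{structure}
\sum_i dz_i=\sum_i\psi_i=0,\qquad
d\psi_i=dz_i\wedge d\bar z_i-\frac1m\sum_j dz_j\wedge d\bar z_j .
\end{equation}
Each of the two families spans a copy of the standard $n$-dimensional
irreducible representation $V$ of $\Sm$. The form
$\Omega_N=\sum_i dz_i\wedge\psi_i$ is an $\Sm$-invariant holomorphic
symplectic form.

We call a form on $N$ {\bf constant} if it is a polynomial with constant
coefficients in $dz_i,\psi_i$ and their conjugates. For a nilmanifold which
is a principal holomorphic torus bundle over a torus, the Dolbeault
cohomology is computed by the complex of left-invariant forms
\cite{CFGU,CF}. On $N$ these are the constant forms.

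\begin{proposition}\label{nil}
The pair $(N,\Sm)$ is of non-positive type. Moreover, the spaces
$H^{2,0}(N)^{\Sm}$ and $H^{0,2}(N)^{\Sm}$ have dimension at most one, and
every class in $H^{1,1}(N)^{\Sm}$ has a closed representative.
\end{proposition}

\begin{proof}
The representations $V$ and $\Lambda^2V$ have no invariants, and $V\otimes V$
has one up to a scalar. Thus there are no invariant constant $1$-forms, and
$H^1(\calo_N)^{\Sm}=0$. The invariant constant $2$-forms are spanned by
$\Omega_N$, $\bar\Omega_N$ and
\begin{gather*}
e_0=\sum_i dz_i\wedge d\bar z_i,\qquad e_1=\sum_i dz_i\wedge\bar\psi_i,\\
e_2=\sum_i\psi_i\wedge d\bar z_i,\qquad e_3=\sum_i\psi_i\wedge\bar\psi_i .
\end{gather*}
By \eqref{structure}, the forms $e_0,e_1,e_2$ are closed, whereas
\[
\db e_3=\sum_i dz_i\wedge d\bar z_i\wedge\bar\psi_i .
\]
This is non-zero, since for $m\geq3$ the cubic $\sum x_i^3$ does not vanish
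identically on the hyperplane $\sum x_i=0$. Therefore every class in
$H^{1,1}(N)^{\Sm}$ is represented by a closed form
$\beta=c_0e_0+c_1e_1+c_2e_2$.

Multiplication by $\Omega_N^{n-1}$ is an equivariant isomorphism from the
bundle of holomorphic $1$-forms to the bundle of holomorphic $(2n-1)$-forms.
So every class in $H^{2n-1,1}(N)^{\Sm}$ is represented by a closed form
$\Omega_N^{n-1}\wedge\beta$, with $\beta$ as above. By
Lemma \ref{dolbeault}, it suffices to check (ii) for these forms.

A real orthonormal basis of $V$ gives a frame $x_k,y_k$, $1\leq k\leq n$, of
$\Lambda^{1,0}N$ in which $\Omega_N=\sum_k\Omega_k$ and $\beta=\sum_k\beta_k$,
where
\[
\Omega_k=x_k\wedge y_k,\qquad
\beta_k=c_0\,x_k\wedge\bar x_k+c_1\,x_k\wedge\bar y_k+c_2\,y_k\wedge\bar x_k .
\]
We have $\beta_k\wedge\Omega_k=\beta_k\wedge\bar\Omega_k=0$ and
\[
\beta_k\wedge\bar\beta_k=-(|c_1|^2+|c_2|^2)\,\Omega_k\wedge\bar\Omega_k .
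\]
It follows that
\[
\beta\wedge\bar\beta\wedge(\Omega_N\wedge\bar\Omega_N)^{n-1}
=-\frac{|c_1|^2+|c_2|^2}{n}\,(\Omega_N\wedge\bar\Omega_N)^n ,
\]
and so $h(\Omega_N^{n-1}\wedge\beta)\leq0$.
\end{proof}

By Proposition \ref{image}, every Bogomolov--Guan manifold is of
non-positive type.

\subsection{Small deformations}

A deformation of a Bogomolov--Guan manifold does not come with a map from a
nilmanifold, and non-positivity is not an open condition. We handle
deformations by means of the following result.

\begin{theorem}[Kurnosov--Verbitsky \cite{KuV}]\label{fujiki}
Let $M$ be a Bogomolov--Guan manifold of dimension $2n$. There are a
quadratic form $q$ on $H^2(M,\R)$ and a constant $\lambda\neq0$ such that
$\int_Mu^{2n}=\lambda\,q(u)^n$ for all $u\in H^2(M,\R)$.
\end{theorem}

We also need the Hodge decomposition in degree two.

\begin{lemma}\label{hodge}
Let $M_t$ be a deformation of a Bogomolov--Guan manifold $M=M_0$. For $t$
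sufficiently close to $0$ the following statements hold.
\begin{description}
\item[(a)] $H^1(\calo_{M_t})=0$, and $M_t$ has a holomorphic symplectic form
$\Omega_t$ depending continuously on $t$.
\item[(b)] $H^2(M_t,\C)=\C[\Omega_t]\oplus H_t\oplus\C[\bar\Omega_t]$, where
$H_t$ is the space of classes of closed $(1,1)$-forms.
\item[(c)] Every class in $H^{1,1}(M_t)$ has a closed representative.
\end{description}
\end{lemma}

\begin{proof}
We begin with $t=0$. Let $a:\tilde N\to M$ and $b:\tilde N\to N$ be as in the
proof of Proposition \ref{image}. By \eqref{inject} and
Proposition \ref{nil}, $h^{0,1}(M)=0$ and $h^{0,2}(M)\leq1$. Pulling back
holomorphic forms gives $h^{2,0}(M)\leq1$.

By the blow-up formula \cite{St}, $H^{1,1}(\tilde N)$ is the direct sum of
$b^*H^{1,1}(N)$ and the span of the classes of the exceptional divisors. For
$u\in H^{1,1}(M)$, the first component of $a^*u$ is $b^*(b_*a^*u)$, and
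$b_*a^*u$ is $\Sm$-invariant. By Proposition \ref{nil}, $a^*u$ has a closed
representative. Applying $a_*$ and replacing the resulting current by a
smooth form, we obtain (c) for $t=0$.

Let $\Omega=\Omega_0$, and suppose that $x\Omega+\beta+y\bar\Omega$ is exact,
where $\beta$ is a closed $(1,1)$-form. Integration against
$\Omega^{n-1}\wedge\bar\Omega^n$ and its conjugate gives $x=y=0$. If
$\beta=d\gamma$, then $\gamma^{0,1}$ is $\db$-closed and $\gamma^{1,0}$ is
$\partial$-closed. Since $h^{0,1}(M)=0$, the form $\beta$ is
$\partial\db$-exact. Together with (c), this shows that
\[
b_2(M)\geq h^{1,1}(M)+2\geq h^{2,0}(M)+h^{1,1}(M)+h^{0,2}(M).
\]

By semicontinuity and the Fr\"olicher inequality, these three Hodge numbers
are constant for $t$ near $0$, with $h^{2,0}=h^{0,2}=1$, and their sum is
$b_2$. Hence holomorphic $2$-forms on $M_t$ are closed, and $\Omega$ extends
to a continuous family $\Omega_t$ of holomorphic symplectic forms.
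Semicontinuity also gives $h^{0,1}(M_t)=0$. This proves (a).

The class of $\bar\Omega_t$ spans $H^{0,2}(M_t)$, because
$\int(\Omega_t\wedge\bar\Omega_t)^n\neq0$. We can therefore remove the
$(0,2)$- and $(2,0)$-components of any closed $2$-form by subtracting an
exact form and multiples of $\bar\Omega_t$ and $\Omega_t$. The sum in (b) is
direct by the integration argument above. This proves (b), and
$\dim H_t=b_2-2=h^{1,1}(M_t)$.

Finally, suppose that a closed $(1,1)$-form $\beta$ equals $\db\gamma$. Then
$\beta-d\gamma$ is a closed $(2,0)$-form, so $[\beta]=0$ by (b). Thus closed
$(1,1)$-forms representing a basis of $H_t$ are linearly independent in
$H^{1,1}(M_t)$. Comparing dimensions, we obtain (c).
\end{proof}

\begin{proposition}\label{deform}
For $t$ sufficiently close to $0$, the manifold $M_t$ is of non-positive
type.
\end{proposition}

\begin{proof}
Let $\alpha$ be a real closed $(1,1)$-form on $M_t$. Apply
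Theorem \ref{fujiki}, extended to complex classes, to
$x\Omega_t+y\bar\Omega_t+s\alpha$, and compare powers of $s$. We write
$q(\cdot,\cdot)$ for the symmetric bilinear form of $q$. The terms of degree
$0$ give
\[
q(\Omega_t)=0,\qquad \lambda\,q(\Omega_t,\bar\Omega_t)^n>0 .
\]
The integrals of degree $1$ in $s$ vanish for reasons of type, so
$q(\alpha,\Omega_t)=0$. The terms of degree $2$ then give
\begin{equation}\label{sign}
\int_{M_t}\alpha^2\wedge(\Omega_t\wedge\bar\Omega_t)^{n-1}
=C_t\,\frac{q(\alpha)}{q(\Omega_t,\bar\Omega_t)},\qquad C_t>0 .
\end{equation}
Changing the sign of $q$ if necessary, we may assume that
$q(\Omega_t,\bar\Omega_t)>0$ for all small $t$. Then $q$ is positive definite
on the plane $P_t$ spanned by $\operatorname{Re}\Omega_t$ and
$\operatorname{Im}\Omega_t$, and $H_t$ is orthogonal to $P_t$.

The left side of \eqref{sign} equals $h(\Omega_t^{n-1}\wedge\alpha)$. For
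$t=0$ it is non-positive, since $M$ is of non-positive type. By
Lemma \ref{hodge}(b), the form $q$ has exactly two positive squares.
Therefore $q\leq0$ on the orthogonal complement of every positive plane, and
\eqref{sign} is non-positive for all small $t$.

Now let $\eta$ be a closed $(2n-1,1)$-form on $M_t$. By Lemma \ref{hodge}(c),
it has the same Dolbeault class as $\Omega_t^{n-1}\wedge\beta$ for some closed
$(1,1)$-form $\beta=\alpha_1+\sqrt{-1}\,\alpha_2$, with $\alpha_1,\alpha_2$
real. By Lemma \ref{dolbeault},
\[
h(\eta)=\int_{M_t}(\alpha_1^2+\alpha_2^2)\wedge
(\Omega_t\wedge\bar\Omega_t)^{n-1}\leq0 .
\]
Together with Lemma \ref{hodge}(a), this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The manifold $M$ is of non-positive type by Proposition \ref{deform}. By
Proposition \ref{image}, applied with trivial $G$, so is $X$. By
Theorem \ref{positive}, $X$ is not hypercomplex.
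\end{proof}

\begin{remark}
If the Kodaira surface is replaced by a complex torus, the same construction
gives a generalized Kummer variety, which is hyperk\"ahler. The argument
changes at exactly one place: the form $e_3$ in Proposition \ref{nil} becomes
closed, and $\Omega_N^{n-1}\wedge(e_0+e_3)$ has positive square.
\end{remark}

\end{document}
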